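\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\pd}{\partial}
\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\bf Integrability of the bi-Yang-Baxter\\[6pt]
$\sigma$-model from three flat connections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\centerline{\bf Abstract}
\vspace{0.5cm}
\noindent
We give a short proof that Klim\v{c}\'{\i}k's Lax pair for the
bi-Yang-Baxter $\sigma$-model is flat. The numerator of its curvature is
quadratic in the spectral parameter, and the left and right Poisson-Lie
symmetries supply three zeros.
\end{titlepage}

\section{Introduction}

Consider a simple compact Lie group $G$, with Lie algebra $\G$ and
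Killing-Cartan form $(.,.)$. We fix an arbitrary Yang-Baxter operator, that
is, a real linear map $R:\G\to\G$ which is skew-symmetric for this form and
obeys
\begin{equation}
[RX,RY]=R[X,Y]_R+[X,Y],\qquad [X,Y]_R:=[RX,Y]+[X,RY].
\label{myb}
\end{equation}
Klim\v{c}\'{\i}k used such operators to deform the principal chiral model,
first with one parameter \cite{K02} and then with two \cite{K09}. The second
deformation, called the bi-Yang-Baxter $\sigma$-model, describes a smooth map
$g$ from a world-sheet $W$ to $G$ with the action
\begin{equation}
S_{\al,\bt}(g)=\int_W\bigl(j_+,(I-\al R_g-\bt R)^{-1}j_-\bigr).
\label{action}
\end{equation}
Here $\al,\bt$ are real, $j_\pm:=g^{-1}\pd_\pm g$ in light-cone coordinates,
and $R_g:=\Ad_g^{-1}R\,\Ad_g$. The operator $\al R_g+\bt R$ is skew-symmetric
for a definite form, so the inverse in \eqref{action} always exists, and so do
the currents
\begin{equation}
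J_\pm:=\mp(I\pm\al R_g\pm\bt R)^{-1}j_\pm .
\label{cur}
\end{equation}
The main theorem of \cite{K14} states that the model has the Lax pair
\begin{equation}
L_\pm(\zeta)=\biggl(\bt(R-\ri)+
\frac{2\ri\bt\pm(1+\al^2-\bt^2)}{1\pm\zeta}\biggr)J_\pm ,
\label{lax}
\end{equation}
which reduces to that of Zakharov and Mikhailov \cite{ZM} at $\al=\bt=0$.

The proof in \cite{K14} inserts \eqref{cur} into the Maurer-Cartan identity,
differentiates $R_g$, and reduces the outcome to a Bianchi identity for the
currents. A second calculation then expresses the curvature of \eqref{lax}
through that identity and the field equations. The shortest proof previously
known to us is due to Hoare \cite{H}, in the form given by Delduc, Lacroix,
Magro and Vicedo \cite[Sec.~2.1]{DLMV}. It passes to the coset
$G\times G/G_{\rm diag}$, rewrites two Maurer-Cartan identities in terms of
deformed currents, subtracts them, and then shifts and rescales the currents
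until the three equations of a symmetric space model appear. Lax pairs for
the model can also be obtained from its formulation as an $\mathcal{E}$-model
\cite{K20,K26} (see \cite{S} for a general criterion) and from
four-dimensional Chern-Simons theory \cite{DLMV2}.

In this article we prove the theorem with no Bianchi identity and no
reformulation of the model. We never differentiate $R_g$, and we use
\eqref{myb} once, to see that $R\pm\ri$ are homomorphisms. The rest comes from
the factorization
\begin{equation}
\begin{gathered}
2\ri\bt\pm(1+\al^2-\bt^2)=\pm(1\pm p)(1\pm q),\\
p:=\ri(\bt+\al),\qquad q:=\ri(\bt-\al).
\end{gathered}
\label{fac}
\end{equation}
It shows that $L(\infty)$, $L(p)$ and $L(q)$ are connections whose flatness
merely restates the field equations. Since the curvature of $L(\zeta)$ has a
quadratic numerator, three such values are enough.

The ingredients have a history. The flat connections attached to a Poisson-Lie
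symmetry go back to Klim\v{c}\'{\i}k and \v{S}evera \cite{KS}. Their images
under $R-\ri$, and the symmetry $g\to g^{-1}$ which exchanges $\al$ and $\bt$,
are in \cite[Secs.~2.3 and 3.2]{K09}, and the exchange is also used in
\cite{DLMV}. The relation between these symmetries and the Lax matrix at the
poles of the twist function is described in \cite[Sec.~5]{DLMV}. Closest to our
argument is the principle, from four-dimensional Chern-Simons theory, that
flatness at those poles lifts to all values of the spectral parameter; see
Benini, Schenkel and Vicedo \cite[Sec.~5]{BSV}. Our contribution is to apply
the counting of zeros directly to \eqref{lax}, by means of \eqref{fac}, so that
no twist function or gauge theory is needed. We assume no result from these
papers.

Section 2 contains the whole proof, including the derivation of the field
equations and the converse statement. In Section 3 we show that the same three
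connections determine the formula \eqref{lax}, and we relate them to the
extended solutions of \cite{K14}. Section 4 is a brief outlook.

\section{Flatness of the Lax pair}

For a pair $A_\pm$ of $\G^{\mathbb C}$-valued fields we write
\[
F[A]:=\pd_+A_--\pd_-A_++[A_-,A_+].
\]
This curvature is minus the commutator of $\pd_+-A_+$ and $\pd_--A_-$, hence it
is gauge covariant:
\begin{equation}
F[\Ad_g^{-1}A-j]=\Ad_g^{-1}F[A].
\label{gauge}
\end{equation}
We also set
\begin{equation}
E:=\pd_+J_--\pd_-J_++\bt[J_-,J_+]_R .
\label{E}
\end{equation}

\medskip
\noindent{\bf Lemma}: {\it The field equations of the model \eqref{action} are
$E=0$. Moreover, for every smooth $g$, whether or not it is a solution, and for
$s=\pm1$,}
\begin{align}
F[\bt(R+s\ri)J]&=\bt(R+s\ri)E,\label{right}\\
F[-j-\al(R_g+s\ri)J]&=-\al(R_g+s\ri)E.\label{left}
\end{align}

\begin{proof}
Replace $g$ by $gk$. Because the form is invariant, the effect on the
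Lagrangian is to replace $j_\pm$ by $j_\pm+\pd_\pm k\,k^{-1}$ and $R$ by
$\Ad_kR\,\Ad_k^{-1}$, while $R_g$ stays as it is. For an infinitesimal $k$ with
compactly supported generator $X=g^{-1}\delta g$, these changes are $\pd_\pm X$
and $\ad_XR-R\,\ad_X$. Skew-symmetry of $R$ and integration by parts give
\begin{align}
\delta S_{\al,\bt}
&=\int_W\Bigl((\pd_+X,J_-)-(J_+,\pd_-X)
-\bt\bigl(J_+,[X,RJ_-]-R[X,J_-]\bigr)\Bigr)\nonumber\\
&=-\int_W(X,E).\label{var}
\end{align}
This proves the first statement. Next, \eqref{myb} can be written as
\[
[(R+s\ri)X,(R+s\ri)Y]=(R+s\ri)[X,Y]_R ,
\]
so applying $\bt(R+s\ri)$ to \eqref{E} gives \eqref{right}.

The identity \eqref{left} is the mirror image of \eqref{right}. Let a tilde
mark the quantities built from $\tilde g=g^{-1}$ with $\al$ and $\bt$ exchanged.
We have
\[
\tilde\jmath_\pm=-\Ad_g\,j_\pm,\qquad
\bt R_{\tilde g}+\al R=\Ad_g(\al R_g+\bt R)\Ad_g^{-1}.
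\]
Thus $\tilde J_\pm=-\Ad_gJ_\pm$, and the Lagrangians of $S_{\bt,\al}(\tilde g)$
and $S_{\al,\bt}(g)$ coincide. Since
$\tilde g^{-1}\delta\tilde g=-\Ad_gX$, Eq.~\eqref{var} implies
$\tilde E=-\Ad_gE$. Therefore \eqref{right}, written for $\tilde g$, reads
\[
F[-\al(R+s\ri)\Ad_gJ]=-\al(R+s\ri)\Ad_gE ,
\]
and the gauge transformation \eqref{gauge} turns it into \eqref{left}.
\end{proof}

\medskip
\noindent{\bf Theorem (Lax pair)}: {\it Let $\al,\bt$ be any real numbers. A
smooth map $g:W\to G$ solves the field equations of the model \eqref{action} if
and only if the pair \eqref{lax} satisfies}
\[
\pd_+L_-(\zeta)-\pd_-L_+(\zeta)+[L_-(\zeta),L_+(\zeta)]=0
\qquad\text{\it for all }\zeta\in\mathbb{C}\setminus\{1,-1\}.
\]

\begin{proof}
The component $L_+$ has a single simple pole, at $\zeta=-1$, the component
$L_-$ has one at $\zeta=1$, and both are finite at infinity. Hence
\[
P(\zeta):=(1-\zeta^2)F[L(\zeta)]
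\]
is a polynomial of degree at most two, whose $\zeta^2$-coefficient is
$-F[L(\infty)]$. By \eqref{fac}, and because \eqref{cur} says that
$(\bt R\pm1)J_\pm=-j_\pm-\al R_gJ_\pm$, we have
\begin{equation}
\begin{aligned}
L_\pm(\infty)&=\bt(R-\ri)J_\pm,\\
L_\pm(p)&=(\bt R\pm1-\ri\al)J_\pm=-j_\pm-\al(R_g+\ri)J_\pm,\\
L_\pm(q)&=(\bt R\pm1+\ri\al)J_\pm=-j_\pm-\al(R_g-\ri)J_\pm.
\end{aligned}
\label{three}
\end{equation}
These are connections from the Lemma. If $E=0$, they are all flat, so $P$ has
degree at most one and vanishes at $p$ and $q$. For $\al\neq0$ these points are
distinct, and $P=0$.

To include $\al=0$, we repeat this step for an arbitrary $g$. For $\al\ne0$,
Lagrange interpolation with $p-q=2\ri\al$ and the Lemma give
\begin{equation}
\begin{aligned}
P(\zeta)={}&-\bt(\zeta-p)(\zeta-q)(R-\ri)E
+\tfrac{\ri}{2}(1-p^2)(\zeta-q)(R_g+\ri)E\\
&-\tfrac{\ri}{2}(1-q^2)(\zeta-p)(R_g-\ri)E .
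\end{aligned}
\label{off}
\end{equation}
For fixed $g$, both sides are continuous in $\al$. So \eqref{off} holds at
$\al=0$ as well, and $E=0$ implies $P=0$ in every case.

Conversely, $P=0$ implies $E=0$. Indeed, the Lemma gives
$F[L(q)]-F[L(p)]=2\ri\al E$, while for $\al=0$ Eq.~\eqref{off} gives
$P'(p)=-(1+\bt^2)E$.
\end{proof}

The special values of the parameters are easy to read from this argument. For
$\bt=0$, the connection $L(\infty)$ is zero, and the two other zeros of the
curvature lie at $\pm\ri\al$. For $\al=0$, the points $p$ and $q$ merge into a
double zero at $\ri\bt$, where $L$ is the pure gauge $-j$. For $\al=\bt=0$,
Eq.~\eqref{off} becomes the familiar identity
$P(\zeta)=-\zeta(\pd_+j_-+\pd_-j_+)$ of the principal chiral model.

\section{Origin of the Lax pair}

Nothing in this section is needed for the Theorem. Its purpose is to explain
why the coefficients of \eqref{lax} are what they are.

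\subsection{Lax pair from the flat connections}

Suppose that $\al\neq0$ and that we know only the Lemma. We look for a family
with the poles of the Zakharov-Mikhailov pair which passes through three of the
flat connections. Placing $\bt(R-\ri)J$ at infinity, we try
\[
L_\pm(\zeta)=\Bigl(\bt(R-\ri)+\frac{r_\pm}{1\pm\zeta}\Bigr)J_\pm
\]
with unknown constants $r_\pm$. By \eqref{cur}, the two connections in
\eqref{left} are
\[
\bigl(\bt(R-\ri)\pm1+q\bigr)J_\pm
\qquad\text{and}\qquad
\bigl(\bt(R-\ri)\pm1+p\bigr)J_\pm .
\]
Matching their coefficients at unknown points $\zeta=p'$ and $\zeta=q'$,
respectively, requires
\[
r_\pm=\pm(1\pm p')(1\pm q)=\pm(1\pm q')(1\pm p).
\]
The pairs $\{p',q\}$ and $\{q',p\}$ must therefore have the same sum and the
same product. As $p\neq q$, this forces $p'=p$ and $q'=q$. We obtain
$r_\pm=\pm(1\pm p)(1\pm q)$, which is \eqref{lax}.

\subsection{Relation to extended solutions}

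Take $W$ simply connected and $R$ the canonical operator, for which
$(R-\ri)\G$ is the Lie algebra of the Iwasawa subgroup
$AN\subset G^{\mathbb C}$ \cite[Sec.~2.2]{K09}. Given a solution $g$, define
the extended solution $l(\zeta)$ by $-l^{-1}\pd_\pm l=L_\pm(\zeta)$, with $l=g$
at one point of $W$. By the last line of \eqref{three}, the map
$b:=l(q)g^{-1}$ obeys
\[
b^{-1}\pd_\pm b=\al(R-\ri)\Ad_gJ_\pm .
\]
Thus $b$ takes values in $AN$, and $g$ is the compact Iwasawa factor of $l(q)$.
Klim\v{c}\'{\i}k found \eqref{lax} by going in the opposite direction, starting
from an Iwasawa decomposition \cite[Sec.~3.2]{K14}. Under his change of
variables, the point at which he performs that decomposition is $\zeta=q$.

\section{Conclusions and outlook}

The flatness of the Lax pair \eqref{lax} follows from the two Poisson-Lie
symmetries of the action and from the fact that a quadratic polynomial is
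determined by three values. The argument applies equally when the left and the
right deformations use different Yang-Baxter operators: one exchanges the
operators together with $\al$ and $\bt$ in the Lemma. Like the theorem of
\cite{K14}, it concerns the zero-curvature representation; the Poisson brackets
of the Lax matrix are treated in \cite{DLMV,K20}. It would be interesting to
know whether an equally short argument covers the model with a Wess-Zumino term
\cite{K20} and the supercoset deformations of \cite{H}. In the latter case the
Lax pair has higher poles, so more zeros would be required.

\end{document}
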